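\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Euler flows on singular exterior domains: a short proof]{A short existence proof for the two dimensional\\ Euler equations on singular exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'erard-Varet and Lacave \cite{GVL2} proved that the two dimensional Euler equations have global weak solutions outside finitely many connected obstacles, none of them a point, for initial vorticity in $L^1\cap L^p$ ($p>1$). We give a short proof of their theorem, which works outside any compact set. The velocity is obtained from the Biot--Savart law of the full plane by an orthogonal projection, and therefore depends compactly on the vorticity, whatever the boundary. Solutions are then built by the polygon method, as in Peano's theorem. We use no approximation of the domain, no conformal map, no capacity, and no earlier existence result for the Euler equations.
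\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $\Pi$ of an ideal incompressible fluid filling an open set $\Omega\subset\R^2$ obey the Euler equations
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
\pa_t u+u\cdot\na u+\na\Pi&=0, \quad \dv u=0 &&\text{in }(0,\infty)\times\Omega,\\
u\cdot\nu&=0 &&\text{on }(0,\infty)\times\pa\Omega,\\
u(0,\cdot)&=u^0 &&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the normal to the boundary. The vorticity $\omega=\curl u=\pa_1u_2-\pa_2u_1$ is carried by the flow, so that its Lebesgue norms are formally conserved. When the boundary is smooth or absent, this leads to global solutions in many classes. Classical solutions go back to Wolibner \cite{Wolibner}, and to Kikuchi \cite{Kikuchi} in exterior domains. Weak solutions were built by Yudovich \cite{Yudovich} for bounded vorticity, by DiPerna and Majda \cite{DM} for vorticity in $L^1\cap L^p$, and by Delort \cite{Delort} for vortex sheets with a sign.

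\medskip
Rough boundaries were considered later. Taylor \cite{Taylor} dealt with bounded convex domains (see also \cite{BDT}), and Lacave \cite{Lacave} with the exterior of a smooth arc. G\'erard-Varet and Lacave then removed all regularity assumptions. Their first paper \cite{GVL1} covers bounded domains with finitely many holes, as well as the exterior of one obstacle if the vorticity is compactly supported and $p>2$. Their second paper \cite{GVL2} covers all vorticities in $L^1\cap L^p$, $p>1$, outside finitely many disjoint connected compact sets $\cC^1,\dots,\cC^k$, each containing more than one point. Subsequent studies of singular domains, such as \cite{AN,HZ}, are concerned with uniqueness and refer to this work for existence. We know of no other proof of the theorem of \cite{GVL2}.

\medskip
{\it The purpose of this note is to prove that theorem directly in the singular domain, with textbook tools only.} The structure of the obstacles will play no role, so we let
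\begin{equation}\label{domain}
\Omega=\R^2\setminus\cC,\qquad \cC\text{ an arbitrary compact set}.
\end{equation}

The notion of solution is that of \cite{GVL2}. Let $D_R$ be the open disk of center $0$ and radius $R$. We denote by $L^2_\loc(\overline\Omega)$ the Fr\'echet space of vector fields defined by the seminorms
\[
\|v\|_R:=\|v\|_{L^2(\Omega\cap D_R)},\qquad R>0.
\]
A field $v$ in this space is said to be divergence free and tangent to the boundary if
\begin{equation}\label{tangent}
\int_\Omega v\cdot\na h=0\quad\text{whenever $h\in H^1_\loc(\Omega)$, $\na h\in L^2(\Omega)$ and $h=0$ for large $|x|$.}
\end{equation}
We assume that, for some $p\in(1,\infty]$,
\begin{equation}\label{data}
u^0\in L^2_\loc(\overline\Omega),\qquad u^0\text{ satisfies \eqref{tangent}},\qquad \omega^0:=\curl u^0\in L^1\cap L^p(\Omega).
\end{equation}
The momentum equation and the initial condition are expressed by
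\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\big(u\cdot\pa_t\varphi+(u\otimes u):\na\varphi\big)=-\int_\Omega u^0\cdot\varphi(0,\cdot)
\end{equation}
for every divergence free $\varphi\in\cD([0,\infty)\times\Omega)$.

\begin{theorem}\label{main}
Let $\Omega$ and $u^0$ be as in \eqref{domain} and \eqref{data}. There is a bounded continuous map $u:[0,\infty)\to L^2_\loc(\overline\Omega)$, with
\[
\curl u\in L^\infty(\R^+;L^1\cap L^p(\Omega)),
\]
such that $u(t)$ satisfies \eqref{tangent} for every $t\ge0$ and \eqref{weak} holds. In addition,
\begin{equation}\label{bounds}
\|\curl u(t)\|_{L^r(\Omega)}\le\|\omega^0\|_{L^r(\Omega)}\qquad\text{for all }t\ge0,\ r\in[1,p].
\end{equation}
\end{theorem}

The choice $\cC=\cC^1\cup\dots\cup\cC^k$ gives \cite[Theorem 1.1]{GVL2}. The hypothesis made there that $u^0$ tends to zero at infinity is not needed. As in \cite{GVL2}, the weak circulations around the obstacles are conserved, and $u$ splits into a part generated by the vorticity and a harmonic part: see Subsection \ref{sec:circ}.

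\begin{remark}
The set $\Omega$ need not be connected. If $G$ is any bounded open set, we may take $\cC=\overline{D_R}\setminus G$ with $R$ large, and $u^0=0$ for $|x|>R$. Hence Theorem \ref{main} also contains the existence theorem for bounded domains \cite[Theorem 1]{GVL1}, and extends it to all bounded open sets.
\end{remark}

We now compare the two proofs. In \cite{GVL2}, the obstacles are replaced by smooth ones, and $u$ is a limit of Kikuchi's solutions. Their stream functions are bounded by means of Riemann maps, Carath\'eodory convergence, a Poincar\'e inequality based on capacity, and an inversion. The limit then requires three separate arguments: $\gamma$-convergence for the tangency condition, Laurent expansions for the initial data, and a local Helmholtz decomposition for the nonlinear term. This route also yields a stability theorem under perturbation of the domain, which is not our subject here.

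Our proof keeps $\Omega$ fixed and has two steps.
\begin{itemize}
\item We prescribe the circulations rather than the boundary values of the stream function. The velocity is then, up to a cutoff, the Leray projection of the velocity in the full plane. An orthogonal projector has norm at most one however rough the boundary is, so the Biot--Savart law of $\Omega$ inherits the compactness of that of $\R^2$.
\item On short time intervals, we transport the vorticity by a smooth field that is compactly supported in $\Omega$ and close to the current velocity. Such fields exist precisely because of \eqref{tangent}, and their flows do not touch the boundary.
\end{itemize}
The approximate velocities converge strongly in $L^2_\loc(\overline\Omega)$ at every time. This takes care of the tangency condition, the initial data and the nonlinear term at once.

Both steps have antecedents. The comparison with the full plane velocity, through a cutoff and the orthogonality of the Leray projector, was used by Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM} and by Lacave and Masmoudi \cite{LM} to estimate Euler flows in perforated domains. Here it serves as the definition of the velocity. Time stepping, truncation of the initial vorticity and the Arzel\`a--Ascoli argument in a weak topology appear in the elementary existence proof of Crippa and Stefani \cite{CS}. They take $p>2$ and rely on pointwise bounds for the Biot--Savart kernel, which are available in regular domains. We replace these bounds by compactness, and approximate the velocity from a finite set of test fields, much as in the usual proof of Schauder's fixed point theorem.

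\medskip
Section \ref{sec:test} contains two standard facts about test fields. The two steps above are carried out in Section \ref{sec:approx}, and we pass to the limit in Section \ref{sec:compact}.

\section{Test fields and tangency condition}\label{sec:test}

We write $x^\perp=(-x_2,x_1)$ and $\na^\perp=(-\pa_2,\pa_1)$. Vorticities and test fields on $\Omega$ are extended by zero to $\R^2$. Let
\[
\cV:=\{\varphi\in\cD(\Omega)^2:\ \dv\varphi=0\},\qquad X:=\text{the closure of $\cV$ in }L^2_\loc(\overline\Omega).
\]
Every $\varphi\in\cV$ can be written
\begin{equation}\label{stream}
\varphi=\na^\perp\zeta,\qquad \zeta(x):=\int_{-\infty}^{x_1}\varphi_2(s,x_2)\,ds.
\end{equation}
We call $\zeta$ the stream function of $\varphi$. It is constant outside a large disk and vanishes for $x_1$ near $-\infty$, so $\zeta\in\cD(\R^2)$. It need not vanish on $\cC$.

We recall de Rham's lemma, in its classical $L^2$ form: {\it if $g\in L^2(\Omega)^2$ is orthogonal to $\cV$, then $g=\na h$ for some $h\in H^1_\loc(\Omega)$.} This holds in every open set (apply \cite[Section III.1]{Galdi} to each connected component). It has the following consequence, which is well known for fields of finite energy \cite[Lemma III.2.1]{Galdi}.

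\begin{lemma}\label{lem:X}
A field $v\in L^2_\loc(\overline\Omega)$ satisfies \eqref{tangent} if and only if $v\in X$.
\end{lemma}

\begin{proof}
Elements of $\cV$ satisfy \eqref{tangent} by the definition of weak derivatives, and \eqref{tangent} is stable under convergence in $L^2_\loc(\overline\Omega)$.

Conversely, let $v$ satisfy \eqref{tangent}, and take $R$ with $\cC\subset D_R$. Let $g\in L^2(\Omega\cap D_R)^2$ be orthogonal to the restrictions of all elements of $\cV$. By de Rham's lemma, the extension of $g$ by zero equals $\na h$ for some $h\in H^1_\loc(\Omega)$. The function $h$ is constant on the connected set $\{|x|>R\}$, and we may take this constant to be zero. Then \eqref{tangent} shows that $v$ is orthogonal to $g$. Hence $\inf_{\varphi\in\cV}\|v-\varphi\|_R=0$ for all large $R$, that is, $v\in X$.
\end{proof}

\begin{lemma}\label{lem:Lamb}
Let $v\in X$ with $\curl v\in L^\infty(\Omega)$. For every $\varphi=\na^\perp\zeta\in\cV$,
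\[
\int_\Omega(v\otimes v):\na\varphi=-\int_\Omega(\curl v)\,v\cdot\na\zeta .
\]
\end{lemma}

\begin{proof}
For a smooth divergence free field, $\dv(v\otimes v)=\frac12\na|v|^2+(\curl v)\,v^\perp$. Since $v^\perp\cdot\varphi=v\cdot\na\zeta$, the formula follows by integration by parts. In general we mollify $v$. Both integrands vanish outside the support of $\varphi$, and on this compact subset of $\Omega$ the mollified fields and their curls converge in $L^2$.
\end{proof}

\section{Approximate solutions and uniform estimates}\label{sec:approx}

From now on we fix $q\in(1,2)$ with $q\le p$, and denote by $q'>2$ the conjugate exponent.

\subsection{Biot--Savart law}

\begin{proposition}\label{prop:B}
There is a linear map $B:L^q(\Omega)\to X$ with the following properties.
\begin{itemize}
\item[i)] For all $f\in L^q(\Omega)$ and all $\varphi\in\cV$ with stream function $\zeta$,
\[
\int_\Omega Bf\cdot\varphi=-\int_\Omega f\zeta .
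\]
In particular, $\curl Bf=f$ in $\cD'(\Omega)$.
\item[ii)] If $f_j\rightharpoonup0$ weakly in $L^q(\Omega)$, then $Bf_j\to0$ strongly in $L^2_\loc(\overline\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it The full plane.} Let $K(x)=x^\perp/(2\pi|x|^2)$. For $\delta>0$, write $K=K_\delta+K^\delta$ with $K_\delta:=K\mathbf 1_{D_\delta}$. Define $\sigma\in(1,2)$ by $\frac1\sigma+\frac1q=\frac32$. Then $K_\delta\in L^\sigma$ and $K^\delta\in L^{q'}$, and the inequalities of Young and H\"older give
\begin{equation}\label{Young}
\|K_\delta*f\|_{L^2}\le\|K_\delta\|_{L^\sigma}\|f\|_{L^q},\qquad
\|K^\delta*f\|_{L^\infty}\le\|K^\delta\|_{L^{q'}}\|f\|_{L^q}.
\end{equation}
So $f\mapsto K*f$ is continuous from $L^q(\R^2)$ to $L^2_\loc(\R^2)$. By density, the usual identities $\dv(K*f)=0$ and $\curl(K*f)=f$ hold in $\cD'(\R^2)$ for all $f\in L^q$.

Suppose that $f_j\rightharpoonup0$ in $L^q$. For fixed $\delta$, the fields $K^\delta*f_j$ are uniformly bounded and tend to zero at every point, hence in $L^2_\loc(\R^2)$. Moreover, $\sup_j\|K_\delta*f_j\|_{L^2}\to0$ as $\delta\to0$ by \eqref{Young}. Therefore
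\begin{equation}\label{plane}
K*f_j\to0\quad\text{in }L^2_\loc(\R^2).
\end{equation}

{\it The projection.} Fix a disk $D_\rho\supset\cC$ and $\chi\in\cD(D_\rho)$ equal to $1$ near $\cC$. Let $\PP$ be the orthogonal projector of $L^2(\Omega)^2$ onto the $L^2$ closure of $\cV$. Given $f\in L^q(\Omega)$, the field $K*f$ is divergence free in the whole plane. Thus $K*f=\na^\perp\psi$ for a unique $\psi\in H^1_\loc(\R^2)$ with zero mean on $D_\rho$. We define, on $\Omega$,
\begin{equation}\label{defB}
Bf:=\PP\,\na^\perp(\chi\psi)+\na^\perp\big((1-\chi)\psi\big).
\end{equation}
The first term is in $X$ by the definition of $\PP$. The function $(1-\chi)\psi$ vanishes near $\cC$, so by truncation and mollification it is a limit in $H^1_\loc(\R^2)$ of elements of $\cD(\Omega)$. Hence the second term is in $X$ too.

On $\Omega$ we have $K*f-Bf=(I-\PP)\na^\perp(\chi\psi)$. This field is orthogonal to $\cV$, so
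\[
\int_\Omega Bf\cdot\varphi=\int_{\R^2}(K*f)\cdot\na^\perp\zeta=-\int_\Omega f\zeta,
\]
which is i). Since $I-\PP$ has norm at most one, the Poincar\'e--Wirtinger inequality in the disk $D_\rho$ gives
\begin{equation}\label{compare}
\|K*f-Bf\|_{L^2(\Omega)}\le\|\na(\chi\psi)\|_{L^2(D_\rho)}\le C\|K*f\|_{L^2(D_\rho)},
\end{equation}
where $C$ depends only on $\rho$ and $\chi$. Together with \eqref{plane}, this proves ii).
\end{proof}

To a vorticity $f\in L^q(\Omega)$ we associate the velocity
\[
U[f]:=u^0+B(f-\omega^0).
\]
By Lemma \ref{lem:X}, $U[f]\in X$. Clearly $U[\omega^0]=u^0$, and i) gives $\curl U[f]=f$ as well as
\begin{equation}\label{Kelvin}
\int_\Omega U[f]\cdot\varphi+\int_\Omega f\zeta=\int_\Omega u^0\cdot\varphi+\int_\Omega\omega^0\zeta
\end{equation}
for all $\varphi\in\cV$ with stream function $\zeta$. All our vorticities will belong to
\[
S:=\big\{f\in L^q(\Omega):\ \|f\|_{L^r}\le\|\omega^0\|_{L^r}\text{ for all }r\in[1,p]\big\}.
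\]
This set is convex, bounded and, by Fatou's lemma, closed in $L^q(\Omega)$. It is therefore weakly sequentially compact. By ii),
\begin{equation}\label{compact}
U[S]\text{ is a compact subset of }X.
\end{equation}
In particular,
\begin{equation}\label{uniform}
M_R:=\sup_{f\in S}\|U[f]\|_R<\infty\qquad\text{for every }R>0.
\end{equation}

\subsection{Time stepping}

\begin{proposition}\label{prop:approx}
For every integer $n\ge1$ there is a weakly continuous map $\omega_n:[0,\infty)\to S$, with $\omega_n(0)=\omega^0\mathbf 1_{\{|\omega^0|\le n\}}$, such that $u_n:=U[\omega_n]$ satisfies
\begin{equation}\label{approx}
\bigg|\,\Big[\int_\Omega u_n\cdot\varphi\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_\Omega\big(u_n\cdot\pa_t\varphi+(u_n\otimes u_n):\na\varphi\big)\bigg|\le\frac2n\int_{t_1}^{t_2}\|\varphi(t)\|_{L^2}\,dt
\end{equation}
for all $0\le t_1<t_2$ and all divergence free $\varphi\in C_c^\infty([t_1,t_2]\times(\Omega\cap D_n))$.
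\end{proposition}

\begin{proof}
{\it Transport by a test field.} Let $b\in\cV$. Its flow $\Phi^b_t$ consists of smooth area preserving diffeomorphisms of $\R^2$ that fix every point of $\cC$. Hence $T^b_tf:=f\circ\Phi^b_{-t}$ preserves all the $L^r(\Omega)$ norms, and maps $S$ to $S$. For $f\in S$ and smooth compactly supported $\zeta=\zeta(t,x)$, the change of variables $x=\Phi^b_t(y)$ gives
\begin{equation}\label{transport}
\frac d{dt}\int_\Omega(T^b_tf)\,\zeta=\int_\Omega(T^b_tf)\,(\pa_t\zeta+b\cdot\na\zeta).
\end{equation}
In particular, $t\mapsto T^b_tf$ is weakly continuous in $L^q(\Omega)$. We claim that
\begin{equation}\label{short}
\sup_{f\in S}\big\|U[T^b_tf]-U[f]\big\|_n\to0\qquad\text{as }t\to0.
\end{equation}
Indeed, take any $t_j\to0$ and $f_j\in S$, and let $g_j:=T^b_{t_j}f_j-f_j$. This sequence is bounded in $L^q$, and by \eqref{transport},
\[
\Big|\int_\Omega g_j\zeta\Big|\le|t_j|\,\|\omega^0\|_{L^1}\|b\cdot\na\zeta\|_{L^\infty}\qquad\text{for }\zeta\in\cD(\Omega).
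\]
So $g_j\rightharpoonup0$ in $L^q$, and $\|Bg_j\|_n\to0$ by Proposition \ref{prop:B}. This proves \eqref{short}.

\smallskip
{\it The scheme.} The open sets $\{v:\|v-b\|_n<n^{-2}\}$, $b\in\cV$, cover $X$. By \eqref{compact}, there is a finite set $F\subset\cV$ such that those with $b\in F$ cover $U[S]$. As $F$ is finite, we can choose $\tau>0$ such that the supremum in \eqref{short} is at most $n^{-2}$ for all $b\in F$ and $t\in[0,\tau]$.

We start from $\omega_n(0):=\omega^0\mathbf 1_{\{|\omega^0|\le n\}}\in S$. Once $\omega_n(j\tau)\in S$ is known, we pick $b_j\in F$ with $\|U[\omega_n(j\tau)]-b_j\|_n<n^{-2}$ and set
\[
\omega_n(t):=T^{b_j}_{t-j\tau}\,\omega_n(j\tau)\qquad\text{for }t\in I_j:=[j\tau,(j+1)\tau].
\]
This defines a weakly continuous map $\omega_n:[0,\infty)\to S$. By Proposition \ref{prop:B}, $u_n=U[\omega_n]$ is continuous with values in $X$. By construction,
\begin{equation}\label{close}
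\|\omega_n(t)\|_{L^\infty}\le n,\qquad\|u_n(t)-b_j\|_n\le2n^{-2}\qquad\text{for }t\in I_j.
\end{equation}

{\it The error.} Let $\varphi$ be as in the statement, and let $\zeta(t)$ be the stream function of $\varphi(t)$. By \eqref{stream}, $\zeta$ is smooth and compactly supported, and $\pa_t\zeta$ is the stream function of $\pa_t\varphi$. Using \eqref{Kelvin} first for $\varphi$ and then for $\pa_t\varphi$, we find
\[
\frac d{dt}\int_\Omega(u_n\cdot\varphi+\omega_n\zeta)
=\int_\Omega(u^0\cdot\pa_t\varphi+\omega^0\pa_t\zeta)
=\int_\Omega(u_n\cdot\pa_t\varphi+\omega_n\pa_t\zeta).
\]
On $I_j\cap[t_1,t_2]$, we subtract \eqref{transport} and then apply Lemma \ref{lem:Lamb} to $u_n(t)$:
\begin{align*}
\frac d{dt}\int_\Omega u_n\cdot\varphi-\int_\Omega u_n\cdot\pa_t\varphi
&=-\int_\Omega\omega_n\,b_j\cdot\na\zeta\\
&=\int_\Omega(u_n\otimes u_n):\na\varphi+\int_\Omega\omega_n\,(u_n-b_j)\cdot\na\zeta .
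\end{align*}
Since $|\na\zeta|=|\varphi|$ vanishes outside $\Omega\cap D_n$, \eqref{close} bounds the last integral in absolute value by $\frac2n\|\varphi(t)\|_{L^2}$. Integrating in time and summing over $j$ gives \eqref{approx}.
\end{proof}

\section{Compactness}\label{sec:compact}

\subsection{Convergence of the vorticity and the velocity}

Let $\zeta\in\cD(\Omega)$, with support in $D_R$. We apply \eqref{approx} to the time independent field $\varphi=\na^\perp\zeta$, for which $\int_\Omega u_n\cdot\varphi=-\int_\Omega\omega_n\zeta$. In view of \eqref{uniform}, there is a constant $C_\zeta$ such that
\begin{equation}\label{Lipschitz}
\Big|\int_\Omega\big(\omega_n(t_2)-\omega_n(t_1)\big)\zeta\Big|\le C_\zeta\,|t_2-t_1|\qquad\text{for all }n\ge R,\ t_1,t_2\ge0.
\end{equation}
By diagonal extraction, we may assume that $\omega_n(t)$ converges weakly in $L^q(\Omega)$ for every rational $t\ge0$. By \eqref{Lipschitz}, $\int_\Omega\omega_n(t)\zeta$ then converges for every $t\ge0$, and the limit is Lipschitz in $t$. As $\cD(\Omega)$ is dense in $L^{q'}(\Omega)$, it follows that
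\[
\omega_n(t)\rightharpoonup\omega(t)\quad\text{in }L^q(\Omega)\quad\text{for every }t\ge0,
\]
where $\omega:[0,\infty)\to S$ is weakly continuous. Clearly $\omega(0)=\omega^0$.

Let $u(t):=U[\omega(t)]$, so that $u(0)=u^0$. By Proposition \ref{prop:B} ii), $u$ is continuous with values in $X$, and
\begin{equation}\label{strong}
u_n(t)\to u(t)\quad\text{strongly in }L^2_\loc(\overline\Omega)\quad\text{for every }t\ge0.
\end{equation}
The map $u$ is bounded by \eqref{uniform}, and each $u(t)$ satisfies \eqref{tangent} by Lemma \ref{lem:X}. Finally, $\curl u=\omega$ is measurable, being weakly continuous in $L^q(\Omega)$, and takes its values in $S$. This gives \eqref{bounds} and $\curl u\in L^\infty(\R^+;L^1\cap L^p(\Omega))$.

\subsection{Momentum equation}

Let $\varphi\in\cD([0,\infty)\times\Omega)$ be divergence free, with support in $[0,T)\times D_R$. We write \eqref{approx} with $t_1=0$, $t_2=T$ and $n\ge R$. Its right hand side tends to zero as $n\to\infty$. On the left, the space integrals converge at each time by \eqref{strong}, and they are uniformly bounded because $\|u_n(t)\|_R\le M_R$. Dominated convergence yields \eqref{weak}. Theorem \ref{main} is proved. \qed

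\subsection{Circulations and harmonic part}\label{sec:circ}

We end with the two complements announced after the theorem. Suppose that $\cC$ is the disjoint union of compact sets $\cC^1,\dots,\cC^k$. Let $\chi^i\in\cD(\R^2)$ be equal to $1$ near $\cC^i$ and to $0$ near the other obstacles. The weak circulation around $\cC^i$ is defined in \cite{GVL1,GVL2} as
\[
\gamma^i(v):=-\int_\Omega\chi^i\curl v-\int_\Omega v\cdot\na^\perp\chi^i .
\]
The field $\na^\perp\chi^i$ belongs to $\cV$ and has stream function $\chi^i$. Hence \eqref{Kelvin} is Kelvin's theorem:
\[
\gamma^i(u(t))=\gamma^i(u^0)\qquad\text{for all }t\ge0.
\]
Moreover, the definition of $u$ is a decomposition of Hodge--de Rham type:
\[
u(t)=B\omega(t)+H,\qquad H:=u^0-B\omega^0 .
\]
Both terms are divergence free and tangent to the boundary. By Proposition \ref{prop:B} i), the first has curl $\omega(t)$ and zero circulations, while $H$ is curl free and has the circulations of $u^0$. In \cite{GVL2}, the first term is normalized instead by a Dirichlet condition on its stream function, which is why the harmonic part depends on time there.

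\end{document}
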